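# The singular support is a non-acyclicity locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Beilinson's theorem that a constructible étale sheaf on a smooth variety $X$ over any field has a singular support, and that this set has pure dimension $\dim X$.

Beilinson [B] carried the singular support of Kashiwara and Schapira [KS] over to étale sheaves. His proof has three stages. Existence comes from the inversion of Brylinski's Radon transform [Br]. The upper bound for the dimension comes from an induction over families of projective spaces. The lower bound comes from a study of the Radon transforms of irreducible perverse sheaves. The extensions to families [HY] and to $\ell$-adic coefficients [Ba] follow the same route.

We show directly that, in local coordinates, $SS(\mathcal F)$ is the set where one explicit map $T^*X\to\mathbb A^{n+1}$ is not universally locally acyclic. Both bounds then follow from one dimension count with cubic forms, combined with generic local acyclicity for the upper bound and with a short purity argument for the lower one. We need no perverse sheaves, no theory of the Radon transform, no induction, no weak singular support, and no separate treatment of finite fields. The external inputs, listed in 2.1, all come from SGA 1, 4 and 4½.

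The closest work besides [B] is that of Ooe and Takeuchi [OT], who prove existence and the upper bound in mixed characteristic. The auxiliary hypersurface of 3.2 appears in their existence proof. They too bound the dimension by showing that an oversized component would be visible over the generic cubic. They do not treat the lower bound, and that is where the present proof differs most from earlier ones. Ideas taken from [B] are identified where they occur, but no result of [B] or [OT] is assumed.

## 1 Main results

**1.1** *Conventions.* The field $k$ is arbitrary, and $\Lambda=\mathbb Z/\ell^\nu$ for a prime $\ell$ invertible in $k$. Varieties are $k$-schemes of finite type. A *sheaf* is an object of $D^b_c(-,\Lambda)$, and functors are derived. A sheaf is *locally constant* if its cohomology sheaves are.

Let $\mathcal K$ be a sheaf on $Z$ and $g:Z\to S$ a map. We say that $\mathcal K$ is *ULA over $S$* if $g$ is universally locally acyclic relative to $\mathcal K$ (see 2.1). The *non-acyclicity locus* $E_g(\mathcal K)\subset Z$ is the complement of the largest open set on which this holds.

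**1.2** We recall the definitions of [B]. Let $X$ be smooth and $C\subset T^*X$ closed and conical. A *test pair* is a diagram $X\xleftarrow{h}U\xrightarrow{f}Y$ of smooth varieties. It is *$C$-transversal* if at every geometric point $u$ of $U$
$$\alpha\in C_{h(u)},\quad \beta\in T^*_{f(u)}Y,\quad dh_u(\alpha)=df_u(\beta)\qquad\Longrightarrow\qquad \alpha=0,\ \ \beta=0 .$$
This combines the two conditions of [B, 1.2].

A sheaf $\mathcal F$ on $X$ is *micro-supported on $C$* if, for every $C$-transversal test pair, $f$ is locally acyclic relative to $h^*\mathcal F$. The smallest such $C$, if there is one, is the *singular support* $SS(\mathcal F)$.

**Theorem** ([B, Theorem 1.3]). *Let $\mathcal F$ be a sheaf on a smooth variety $X$.*

*(i) The singular support $SS(\mathcal F)$ exists.*

*(ii) If $X$ has pure dimension $n$, then every irreducible component of $SS(\mathcal F)$ has dimension $n$.*

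Part (i) is proved in §3 and part (ii) in §4.

**1.3** Both parts rest on a formula for $SS(\mathcal F)$. A map $\varphi=(\varphi_1,\dots,\varphi_m):X\to\mathbb A^m$ gives two maps out of $X\times\mathbb A^m$:
$$d\varphi:X\times\mathbb A^m\to T^*X,\qquad (x,\xi)\mapsto \xi\cdot d\varphi(x)=\textstyle\sum\xi_i\,d\varphi_i(x),$$
$$\pi_\varphi:X\times\mathbb A^m\to\mathbb A^m\times\mathbb A^1,\qquad (x,\xi)\mapsto(\xi,\ \xi\cdot\varphi(x)).$$
The fibers of $\pi_\varphi$ are the affine hyperplane sections of $X$, including the degenerate ones with $\xi=0$. Put $E_\varphi(\mathcal F):=E_{\pi_\varphi}(\mathrm{pr}_X^*\mathcal F)$.

**Theorem.** *If $d\varphi$ is surjective, then $E_\varphi(\mathcal F)=(d\varphi)^{-1}(SS(\mathcal F))$. In particular, if $\varphi$ is étale, then $d\varphi$ identifies $E_\varphi(\mathcal F)$ with $SS(\mathcal F)$.*

This is proved in §3. It is a local counterpart of Beilinson's description [B, 3.2] of the projectivization of $SS(\mathcal F)$ for $X=\mathbb P^n$.

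*Example.* Let $X=\mathbb A^1$ and $\varphi=\mathrm{id}$, so that $\pi_\varphi(x,\xi)=(\xi,\xi x)$. This map contracts the line $\xi=0$ and is an open embedding elsewhere, so for the constant sheaf we get the zero section. For the skyscraper at $0$ we get the line $x=0$.

## 2 Some facts about local acyclicity

**2.1** *A reminder.* Let $g:Z\to S$ and $\mathcal K$ be as in 1.1. Take a geometric point $s$ of $S$ and a geometric point $t$ of the strict localization $S_{(s)}$. We have maps $i:Z_s\to Z\times_SS_{(s)}$ and $j:Z_t\to Z\times_SS_{(s)}$. Let $\Phi_{s,t}(\mathcal K)$ be the cone of $\mathcal K|_{Z_s}\to i^*j_*(\mathcal K|_{Z_t})$. Its stalk at a geometric point $z$ is the cone of
$$\mathcal K_z\to R\Gamma(Z_{(z)}\times_{S_{(s)}}t,\ \mathcal K).\tag{2.1.1}$$
The scheme on the right is called a *Milnor fiber*. Local acyclicity means that all $\Phi_{s,t}(\mathcal K)$ vanish. It is *universal* if it persists after every base change [D, 2.12].

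We use the following standard facts.

(a) Being ULA is local on $Z$ and stable under base change. If two terms of an exact triangle are ULA, so is the third. Direct image by a closed embedding does not change the non-acyclicity locus. All this is clear from the definition.

(b) By proper and smooth base change, $\Phi_{s,t}$ commutes with proper direct images and smooth inverse images over $S$. So these functors preserve ULA sheaves. If $g$ is proper, then
$$R\Gamma(Z_s,\Phi_{s,t}(\mathcal K))=\mathrm{Cone}\big((g_*\mathcal K)_s\to(g_*\mathcal K)_t\big).\tag{2.1.2}$$

(c) If $\mathcal K$ is ULA over $S$ and $S\to B$ is smooth, then $\mathcal K$ is ULA over $B$ [D, 2.14, and Appendix, 2.7].

(d) Every $\mathcal K$ is ULA over some dense open subset of $S$ [D, 2.13]. In particular every sheaf is ULA over $\operatorname{Spec}k$. So by (a) and (b), if $Z\to X\times Y$ is smooth, then the pullback to $Z$ of any sheaf on $X$ is ULA over $Y$.

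(e) A sheaf $\mathcal G$ on $S$ is locally constant if and only if all the maps $\mathcal G_s\to\mathcal G_t$ are isomorphisms [SGA4, IX 2.11]. Equivalently, $\mathcal G$ is ULA over $S$.

(f) If $M$ is a Milnor fiber of a smooth map, then $R\Gamma(M,A)=A$ for every finite $\Lambda$-module $A$ [SGA4, XV 2.1].

(g) (Zariski–Nagata purity.) Removing a closed subset of codimension $\ge2$ from a connected regular noetherian scheme does not change its fundamental group [SGA1, X 3.3].

**2.2. Lemma.** *Suppose that $S$ is affine.*

*(i) If $g\times\mathrm{id}:Z\times\mathbb A^r\to S\times\mathbb A^r$ is locally acyclic relative to the pullback of $\mathcal K$ for every $r$, then $\mathcal K$ is ULA over $S$.*

*(ii) The formation of $E_g(\mathcal K)$ commutes with extension of $k$ to its algebraic closure $\bar k$.*

*Proof.* (i) (Cf. [B, 2.1].) By the usual passage to the limit, it suffices to test base changes to affine $S'$ of finite type. Such an $S'$ is a closed subscheme of some $S\times\mathbb A^r$. Every Milnor fiber of $Z\times_SS'\to S'$ is then a Milnor fiber of $g\times\mathrm{id}$.

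(ii) Consider the points of the $Z\times\mathbb A^r$ at which some map (2.1.1) for $g\times\mathrm{id}$ is not an isomorphism. Let $\Sigma\subset Z$ be the set of their images. By (i), $E_g(\mathcal K)$ is the closure of $\Sigma$. Passing to $\bar k$ changes Milnor fibers only by universal homeomorphisms, so it replaces $\Sigma$ by its preimage in $Z_{\bar k}$. As $Z_{\bar k}\to Z$ is open, taking preimages commutes with closure. $\square$

**2.3** The next statement takes the place of the perverse sheaf arguments of [B].

**Proposition.** *Let $\pi:Z\to S$ be proper, and let $q:S\to B$ be a smooth map of relative dimension one between smooth connected varieties. Let $\mathcal K$ be a sheaf on $Z$ that is ULA over $B$. If $E:=E_\pi(\mathcal K)$ has finite fibers over $S$ and $\dim E\le\dim S-2$, then $E$ is empty.*

*Proof.* Put $\mathcal G:=\pi_*\mathcal K$ and $D:=\pi(E)$. By 2.1(b),(e), the sheaf $\mathcal G$ is ULA over $B$ and locally constant off $D$. We first show that it is locally constant on all of $S$.

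Let $s$ be a geometric point of $S$ and $\eta$ a geometric generic point of $S_{(s)}$. Let $M$ be the Milnor fiber of $q$ at $s$ that passes through $\eta$. It lies over the generic point of $B$. The specialization map factors as
$$\mathcal G_s\to R\Gamma(M,\mathcal G)\to\mathcal G_\eta .$$
The first arrow is an isomorphism because $\mathcal G$ is ULA over $B$.

Let $S^\circ\subset S_{(s)}$ be the complement of the preimage of $D$. It is connected and simply connected by 2.1(g), so the sheaves $\mathcal H^i\mathcal G$ are constant on it. Since $\dim D<\dim B$, the set $D$ misses the generic fiber of $q$. Hence $M$ maps to $S^\circ$, and the $\mathcal H^i\mathcal G$ are constant on $M$. By 2.1(f), the second arrow is an isomorphism as well.

Now let $t$ be any geometric point of $S_{(s)}$, and choose $\eta$ to come from a geometric generic point of $S_{(t)}$. In $\mathcal G_s\to\mathcal G_t\to\mathcal G_\eta$, the second map and the composite are isomorphisms by what we just proved. So the first map is one too, and $\mathcal G$ is locally constant by 2.1(e).

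By (2.1.2) we now have $R\Gamma(Z_s,\Phi_{s,t}(\mathcal K))=0$ for all $s,t$. The complex $\Phi_{s,t}(\mathcal K)$ is supported on the finite set $E_s$, so its $R\Gamma$ is the direct sum of its stalks. Hence $\Phi_{s,t}(\mathcal K)=0$. After any base change $\mathcal G$ stays locally constant and the fibers of $E$ stay finite, so the same conclusion holds. Thus $\mathcal K$ is ULA over $S$. $\square$

*Remark.* The last paragraph is the argument of [B, 3.12], which goes back to [D]. Purity is used in [B, 4.6] too, where it is applied to an irreducible perverse sheaf. The configuration $Z\to S\to B$ is that of the semicontinuity theorems of Deligne–Laumon [L] and Saito [S, §2], which we do not need.

## 3 The formula for $SS(\mathcal F)$

In 3.1 and 3.2 we fix an étale map $\varphi:X\to\mathbb A^n$ and identify $T^*X$ with $X\times\mathbb A^n$ by $d\varphi$. Write $\pi:=\pi_\varphi$ and $E:=E_\varphi(\mathcal F)$. The closed set $E$ is conical because $\pi$ commutes with homotheties (by 2.2(ii) this can be checked over $\bar k$).

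**3.1. Lemma.** *If $\mathcal F$ is micro-supported on $C$, then $E\subset C$.*

*Proof.* Let $(\xi,\tau)$ be the coordinates on the target of $\pi$. At a point $(x,\xi)$, the covector $\beta=a\cdot d\xi+c\,d\tau$ pulls back to
$$(a+c\,\varphi(x))\cdot d\xi+c\,\xi\cdot d\varphi .$$
If this is the pullback of some $\alpha\in C_x$, then $a=-c\,\varphi(x)$ and $\alpha=c\,\xi\cdot d\varphi$. When $(x,\xi)\notin C$, this forces $c=0$, and hence $\alpha=0$ and $\beta=0$.

So the test pair $X\leftarrow T^*X\smallsetminus C\xrightarrow{\pi}\mathbb A^{n+1}$ is $C$-transversal. It remains so when its last two terms are multiplied by $\mathbb A^r$. By 2.2(i), $E$ does not meet $T^*X\smallsetminus C$. $\square$

**3.2. Lemma.** *The sheaf $\mathcal F$ is micro-supported on $E$.*

*Proof.* Let $X\xleftarrow{h}U\xrightarrow{f}Y$ be $E$-transversal. Take $u_0\in U$ and put $x_0:=h(u_0)$. We show that $h^*\mathcal F$ is ULA over $Y$ near $u_0$.

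(i) The base change of $\pi$ to the line $\xi=0$ is the zero function $X\to\mathbb A^1$. Its Milnor fibers over the generic point are empty. So if $(x_0,0)\notin E$, then $\mathcal F$ vanishes near $x_0$ and there is nothing to prove. If $(x_0,0)\in E$, then transversality with $\alpha=0$ shows that $df$ is injective at $u_0$. Shrinking $U$, we may therefore assume that $f$ is smooth.

(ii) Put $P:=X\times U$ and $z_0:=(x_0,u_0)$, a point of the graph of $h$. Let $\rho:P\times\mathbb P^{n-1}\to P$ be the projection, with $\mathbb P^{-1}=\emptyset$. Consider the closed subschemes
$$\Gamma:=\{\varphi(x)=\varphi(h(u))\}\subset P,\qquad W:=\{\xi\cdot\varphi(x)=\xi\cdot\varphi(h(u))\}\subset P\times\mathbb P^{n-1}.$$
All these varieties map to $Y$ through $f$. For a locally closed subset $A$ of $P$ or of $P\times\mathbb P^{n-1}$, let $\mathcal F_A$ be the pullback of $\mathcal F$ to $A$ from the factor $X$, extended by zero.

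We claim that $\mathcal F_W$ is ULA over $Y$ near every geometric point $w=(x_0,u_0,\xi)$ of $\rho^{-1}(z_0)$. We work in a chart $\xi_i=1$, viewed as $\mathbb A^{n-1}\subset\mathbb A^n$. There are two cases.

*Suppose $(x_0,\xi)\notin E$.* In the chart, $W\to U\times\mathbb A^{n-1}$ is the base change of $\pi$ by the map $(u,\xi)\mapsto(\xi,\ \xi\cdot\varphi(h(u)))$. So near $w$ our sheaf is ULA over $U\times\mathbb A^{n-1}$. The latter is smooth over $Y$, and 2.1(c) applies.

*Suppose $(x_0,\xi)\in E$.* The covector $\alpha=\xi\cdot d\varphi(x_0)$ is nonzero. By transversality $dh(\alpha)$ is not in the image of $df$, so it is nonzero on the tangent space to the fiber of $f$ at $u_0$. Up to sign, $dh(\alpha)$ is the differential along $U$ of the equation of $W$. Hence $W\to X\times Y$ is smooth at $w$, and 2.1(d) applies.

(iii) Call a sheaf on $P$ or on $P\times\mathbb P^{n-1}$ *good* if it becomes ULA over $Y$ when $P$ is replaced by a neighborhood of $z_0$. Since $\rho$ is proper, (ii) shows that $\mathcal F_W$ is good. By 2.1(d), $\mathcal F_P$ and $\mathcal F_{P\times\mathbb P^{n-1}}$ are good.

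Let $O$ be the complement of $W$. By 2.1(a) the sheaf $\mathcal F_O$ is good, and by 2.1(b) so is $\rho_*\mathcal F_O$. Now $O$ is empty over $\Gamma$, and it is an $\mathbb A^{n-1}$-bundle over $P\smallsetminus\Gamma$. Therefore
$$\rho_*\mathcal F_O\simeq\mathcal F_{P\smallsetminus\Gamma}(1-n)[2-2n].$$
So $\mathcal F_{P\smallsetminus\Gamma}$ is good, and by 2.1(a) so is $\mathcal F_\Gamma$.

The graph of $h$ is a section of the étale map $\Gamma\to U$. It therefore identifies $U$ with an open neighborhood of $z_0$ in $\Gamma$, and on this neighborhood $\mathcal F_\Gamma$ is $h^*\mathcal F$. $\square$

*Remark.* The two cases in (ii) correspond to those of [B, 3.5], and (iii) is all that remains of Radon inversion. A hypersurface like $W$, whose complement is an affine bundle, is used in [OT, Lemmas 2.2 and 2.5] to study the map $h^*\mathcal F\otimes h^!\Lambda\to h^!\mathcal F$.

**3.3** *Proof of Theorem 1.2(i).* The two lemmas show that $SS(\mathcal F)$ exists and equals $E_\varphi(\mathcal F)$ whenever $X$ has an étale map $\varphi$ to $\mathbb A^n$. This description is compatible with shrinking $X$.

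Any smooth $X$ is covered by open sets with such maps, so the local singular supports glue to a closed conical subset of $T^*X$. Being micro-supported on a given set is a Zariski local condition on $X$. Hence the glued set is $SS(\mathcal F)$. $\square$

By construction and by 2.2(ii), $SS$ commutes with restriction to open sets and with the extension $\bar k/k$.

**3.4** *Proof of Theorem 1.3.* We may assume that $k=\bar k$ and work locally on $X$. After renumbering the coordinates, the given map is $(\varphi,\psi):X\to\mathbb A^n\times\mathbb A^r$ with $\varphi$ étale.

Let $i:X\to X':=X\times\mathbb A^r$ be the zero section, and let $y$ denote the coordinates on $\mathbb A^r$. Then $T^*X'|_X=T^*X\times\mathbb A^r$. The map $(\varphi,\,y+\psi):X'\to\mathbb A^{n+r}$ is étale, and it restricts to $(\varphi,\psi)$ on $X$. Computing $SS(i_*\mathcal F)$ in these coordinates by 3.3, and using 2.1(a), we get
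$$(x,\xi,\zeta)\in E_{(\varphi,\psi)}(\mathcal F)\iff(\xi\cdot d\varphi(x)+\zeta\cdot d\psi(x),\ \zeta)\in SS(i_*\mathcal F).\tag{3.4.1}$$

This holds for every $\psi$, and $SS(i_*\mathcal F)$ does not depend on $\psi$. So we can compute it by taking $\psi=0$. Then $\pi_{(\varphi,0)}=\pi_\varphi\times\mathrm{id}_{\mathbb A^r}$. This map is a base change of $\pi_\varphi$, and its base change to any $k$-point of $\mathbb A^r$ is $\pi_\varphi$ again. Hence $E_{(\varphi,0)}(\mathcal F)=E_\varphi(\mathcal F)\times\mathbb A^r$, and (3.4.1) gives
$$SS(i_*\mathcal F)|_X=SS(\mathcal F)\times\mathbb A^r.$$
Substituting this in (3.4.1) for the original $\psi$ proves the theorem. $\square$

## 4 The singular support and cubic forms

We now prove Theorem 1.2(ii). By Theorem 1.3, the non-acyclicity locus $E$ of the family of all cubics is locally an affine bundle over $SS(\mathcal F)$. If $SS(\mathcal F)$ were too large, $E$ would dominate the space of cubics, which 2.1(d) forbids. If it were too small at some point, we could isolate a piece of $E$ of the kind that 2.3 forbids.

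**4.1** *Reduction to projective space.* By 3.3 we may assume that $k=\bar k$ and that there is a closed embedding $\varphi:X\hookrightarrow\mathbb A^m$. Theorem 1.3 and 2.1(a) give
$$SS(\varphi_*\mathcal F)=E_{\mathrm{id}}(\varphi_*\mathcal F)=E_\varphi(\mathcal F)=(d\varphi)^{-1}(SS(\mathcal F)).$$
The right side is an $\mathbb A^{m-n}$-bundle over $SS(\mathcal F)$. So it suffices to prove the theorem for $\varphi_*\mathcal F$, and hence for its extension by zero to $\mathbb P^m$.

From now on $k=\bar k$, $X=\mathbb P^n$, and all points are closed. Put $C:=SS(\mathcal F)$, which we may assume nonempty, and $c:=\dim C$.

**4.2** Let $V$ be the vector space of cubic forms and $N:=\dim V$. Put
$$H:=\{(x,v)\in X\times V:\ v(x)=0\}.$$
The projection $\pi:H\to V$ is proper. Let $\mathcal K$ be the pullback of $\mathcal F$ to $H$, and put $E:=E_\pi(\mathcal K)$. We view its fibers $E_v$ as closed subsets of $X$.

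Let $\lambda$ be a nonzero linear form. On the chart $\lambda\ne0$, write $v/\lambda^3=\xi\cdot\varphi-\tau$, where $\varphi$ is the list of nonconstant monomials of degree $\le3$ in the affine coordinates. Over this chart $\pi$ is exactly $\pi_\varphi$. So by Theorem 1.3
$$(x,v)\in E\iff v(x)=0\ \text{ and }\ d(v/\lambda^3)(x)\in C .$$

To state this globally, let $J$ be the bundle of 1-jets of sections of $\mathcal O(3)$, which has rank $n+1$. Taking jets gives a surjection of vector bundles $\sigma:X\times V\to J$. As $C$ is conical, it defines a closed subset $C'\subset T^*X\otimes\mathcal O(3)\subset J$, which is isomorphic to $C$ locally on $X$. Then $E=\sigma^{-1}(C')$. In particular, the local dimensions satisfy
$$\dim_{(x,v)}E=\dim_aC'+N-n-1\qquad\text{for } a=\sigma(x,v)\in C'.\tag{4.2.1}$$

**4.3** As in [B, 4.3–4.4], the reason for using cubics is that their jets at two distinct points are independent. Below, a set of negative dimension is empty.

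**Lemma.** *Let $a\in C'$ lie over $x\in X$. Then there is $v\in V$ with $\sigma(x,v)=a$ and $\dim(E_v\smallsetminus\{x\})\le c-n-1$.*

*Proof.* Let $V_a\subset V$ be the affine subspace of forms with jet $a$ at $x$. Given $x'\ne x$, choose a linear form $\mu$ that vanishes at $x$ but not at $x'$. The products of $\mu^2$ with linear forms have zero jet at $x$ and realize every jet at $x'$. Hence the affine map $V_a\to J_{x'}$ is surjective.

So all fibers of $\sigma:(X\smallsetminus\{x\})\times V_a\to J|_{X\smallsetminus\{x\}}$ have dimension $\dim V_a-n-1$. The preimage of $C'$ under this map therefore has dimension at most $c+\dim V_a-n-1$. Its fiber over $v\in V_a$ is $E_v\smallsetminus\{x\}$, so a general $v\in V_a$ has the required property. $\square$

**4.4** *The upper bound.* Suppose that $c\ge n+1$. Choose $a$ with $\dim_aC'=c$, and take $v$ as in 4.3. Since $c-n-1\ge0$, we have $\dim E_v\le c-n-1$. By 2.1(d), $\dim\pi(E)\le N-1$. Hence
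$$\dim_{(x,v)}E\ \le\ \dim\pi(E)+\dim E_v\ \le\ c+N-n-2 .$$
This contradicts (4.2.1). So $c\le n$.

**4.5** *The lower bound.* Suppose that $\dim_aC'<n$ for some $a\in C'$, and take $v$ as in 4.3. Since $c\le n$, we have $E_v=\{x\}$. By (4.2.1), $\dim_{(x,v)}E\le N-2$.

Pick a linear form $\lambda$ with $\lambda(x)\ne0$. Choose an open neighborhood $\Omega$ of $(x,v)$ in $E$ that has dimension $\le N-2$, is quasi-finite over $V$, and lies over the chart $\lambda\ne0$. Then $S:=V\smallsetminus\pi(E\smallsetminus\Omega)$ is an open neighborhood of $v$, and $E\cap\pi^{-1}(S)\subset\Omega$.

Let $q:S\to B:=V/k\lambda^3$ be the projection. We check that $\mathcal K$ is ULA over $B$ on $\pi^{-1}(S)$. Away from $E$ this follows from 2.1(c). Over the chart $\lambda\ne0$, the equation of $H$ determines the constant term $\tau$, so there $H\to X\times B$ is an open embedding and 2.1(d) applies. These two open sets cover $\pi^{-1}(S)$.

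Proposition 2.3, applied to $\pi^{-1}(S)\to S\to B$, now shows that $E\cap\pi^{-1}(S)$ is empty. But this set contains $(x,v)$, a contradiction.

Thus $C'$, and with it $C$, has dimension exactly $n$ at each of its points. So every irreducible component of $C$ has dimension $n$, which proves Theorem 1.2(ii). $\square$
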